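\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{bbm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}[1]{\mathbbm{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\croc}[1]{\left\langle #1\right\rangle}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title[Mean-field limit by counting spikes]{On the mean-field limit of random neuronal networks: a proof by counting spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the mean-field convergence theorem of Robert and Touboul for networks of leaky integrate-and-fire neurons with random firing times. The firing rate is not globally Lipschitz, and earlier proofs handle this with moment estimates, a truncation of the network, or a distance adapted to the rate. We replace them by a pathwise count: the number of spikes that a neuron emits from a high potential is at most a small multiple of the distance from its input to a bounded input. The map from the input of a neuron to its output is therefore a contraction. This one inequality gives both the well-posedness of the McKean-Vlasov equation and the convergence of the sample paths. The growth condition on the rate and the boundedness of the synaptic weights are not needed.
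\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}

\subsection{Integrate and Fire Neurons with Random Spikes}
In the network of Robert and Touboul~\cite{RT}, each of $N$ neurons has a non-negative potential which decays exponentially. A neuron with potential $x$ fires at rate $b(x)$. Its potential then drops to $0$, and every other neuron gains an independent amount distributed as $V/N$.

Their mean-field theorem (Theorem~3 of the arXiv version of~\cite{RT}) states that the potential of a given neuron converges in distribution, as a process, to the unique solution of
\begin{equation}\label{MV}
\diff Z(t)=-Z(t)\diff t+\E(V)\,\E\big(b(Z(t))\big)\diff t-Z(t-)\,\mathcal{P}\big([0,b(Z(t-))],\diff t\big),
\end{equation}
where $\mathcal{P}$ is a Poisson process with rate $1$ on $\R_+^2$. The hypotheses, called (MF) there, are the following. The function $b$ is $C^1$ and non-decreasing, with
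\begin{equation}\label{growth}
b'\leq \gamma b+c\quad\text{and}\quad 3\gamma\E(V)<1
\end{equation}
for some constants $\gamma$ and $c$. The variable $V$ is bounded, and the initial potentials are i.i.d.\ and bounded. The difficulty comes from rates such as $b(x)=x^\alpha$ with $\alpha>1$, which are not globally Lipschitz, since the potentials in the network have no deterministic upper bound.

\subsection{Brief overview of earlier proofs}
The proof in~\cite{RT} is by compactness. Condition~\eqref{growth} gives moments of order larger than $3$ for the firing rate. These control the martingales attached to the empirical measure, which leads to tightness. The limit is identified through a uniqueness result for a measure-valued equation.

De Masi, Galves, L\"ocherbach and Presutti~\cite{DGLP} study a related model with deterministic weights. They prove that all $N$ potentials stay below a fixed level outside an event of exponentially small probability. This allows them to truncate $b$, and they treat the truncated network by discretizing time. For the same model, Fournier and L\"ocherbach~\cite{FL} give a proof by compactness and a proof by coupling. The latter, for a class of convex rates, uses a distance built from $b(x)+\arctan x$ to exploit the favourable sign of the resets, and gives the rate $N^{-1/2}$. They also allow unbounded initial potentials, which are considered neither in the theorem of~\cite{RT} nor here. Andreis, Dai Pra and Fischer~\cite{ADF} cover random weights and superlinear rates under a growth condition. They use two successive couplings, through an intermediate network without simultaneous jumps.

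For bounded initial potentials, the simplest route we know of in the literature is the reduction made in~\cite{DGLP} and recalled in~\cite{FL,CTV}. It has three steps: confine all the potentials by a deviation estimate, replace the network by a truncated one, and prove the theorem for Lipschitz coefficients, for instance as in~\cite[Section~3]{ADF}. The proof below does without the first two steps. In place of the third, it uses an integration by parts and the law of large numbers. It involves only first moments, and needs no It\^o formula, martingale inequality or tightness argument.

Several of its ingredients are known. The coupling through common Poisson processes follows Sznitman~\cite{Sznitman} and Graham~\cite{Graham}. Measuring the error by the number of unshared spikes is usual for Hawkes processes, see Delattre, Fournier and Hoffmann~\cite{DFH} and Chevallier~\cite{Chevallier}. For neurons with reset, L\"ocherbach~\cite{Loc} bounds this number as a consequence of mean-field convergence. The balance of potential in Lemma~\ref{balance}, summed over the network or taken in expectation, is the source of the a priori bounds of~\cite{DGLP} and~\cite[Section~2]{FL}. Equation~\eqref{MV} is solved by iterating on the input in~\cite{RT}, and by Cormier, Tanr\'e and Veltz~\cite{CTV}. The step that we have not found elsewhere is the use of the balance of a \emph{single} neuron inside the coupling estimate, Relation~\eqref{high} below.

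\subsection{Summary of the results}
We assume only that $b$ is non-decreasing and locally Lipschitz, that $V$ is integrable, and that the initial potentials are i.i.d.\ and bounded.

\medskip
\noindent{\bf A Single Neuron}\\
A neuron cannot lose more potential than it has been given. Suppose that its initial potential and its total input add up to at most $K+G$, where $K$ is a bound valid for the limiting process and $G\geq0$ is an error. If it fires $n$ times from above a level $h>K$, then $nh\leq K+G$. Since $n$ is an integer, this implies
\[
n\leq \frac{G}{h-K}.
\]
The constant term has disappeared, and the coefficient of $G$ is as small as we wish, whatever the values of $b$ above $h$. Below $h$, the function $b$ is Lipschitz. Together, these two facts give the contraction property of Proposition~\ref{contraction}.

\medskip
\noindent{\bf Large Networks}\\
For two deterministic inputs, the contraction shows that~\eqref{MV} has a unique solution (Theorem~\ref{ThMV}). For the input produced by the network and the limiting input, it shows that the sample paths converge in $L^1$, uniformly on bounded time intervals (Theorem~\ref{ThMF}). These statements contain Theorems~2 and~3 of~\cite{RT}. The results of~\cite{RT} on invariant distributions are a separate matter and are not discussed.

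\medskip
\noindent{\bf Outline of the paper}\\
Section~\ref{sec:model} defines the model and states the balance of potential. Section~\ref{sec:finite} checks that finite networks do not explode. The contraction is proved and applied to~\eqref{MV} in Section~\ref{sec:MV}, and the convergence is proved in Section~\ref{sec:MF}. Two classical facts are recalled in the Appendix.

\section{Stochastic Model}\label{sec:model}
The following conditions hold throughout. They are implied by Assumptions~(MF) of~\cite{RT}.

\medskip
\noindent{\bf Assumptions A}
\begin{enumerate}
\item[(a)] {\em The function $b:\R_+\to\R_+$ is non-decreasing and locally Lipschitz.}
\item[(b)] {\em The random variable $V$ is non-negative and $w=\E(V)$ is finite.}
\item[(c)] {\em The initial distribution $m_0$ is carried by a bounded interval $[0,R]$.}
\end{enumerate}
We take $w>0$. If $w=0$, the neurons do not interact and each of them already solves~\eqref{MV}.

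Let $\nu$ be the law of a sequence $z=(z_k)_{k\geq1}$ of independent copies of $V$. For $i\geq1$, let $\xi_i$ have law $m_0$, and let $\cN_i$ be a Poisson process on $\R_+\times\R_+^{\N}\times\R_+$ with intensity $\diff u\otimes\nu(\diff z)\otimes\diff t$. All these objects are independent, and adaptedness refers to the filtration that they generate together. Almost surely, no two points of these Poisson processes have the same time coordinate. We write $\|U\|_t=\sup_{0\leq s\leq t}|U(s)|$.

\subsection*{Evolution Equations}
An \emph{input} of neuron $i$ is an adapted, non-decreasing, c\`adl\`ag process $A$, with $A(0)=0$, which does not jump at the time of any point of $\cN_i$. A \emph{response} of neuron $i$ to $A$ is an adapted, non-negative, c\`adl\`ag process $X$ such that
\begin{equation}\label{response}
X(t)=\xi_i+A(t)-\int_0^tX(s)\diff s-\int_{(0,t]}X(s-)\diff D(s),
\end{equation}
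where
\[
D(t)=\int\ind{s\leq t,\ u\leq b(X(s-))}\,\cN_i(\diff u,\diff z,\diff s)
\]
is its number of spikes up to time $t$. Thus $X=0$ at the time of a spike and, if there is no spike in $(\sigma,s]$,
\begin{equation}\label{flow}
X(s)=e^{\sigma-s}X(\sigma)+\int_{(\sigma,s]}e^{r-s}\diff A(r).
\end{equation}

A deterministic input $B$ has exactly one response. Indeed, \eqref{response} forces $X\leq R+B(T)$ on $[0,T]$, so only the finitely many points of $\cN_i$ with $s\leq T$ and $u\leq b(R+B(T))$ can be spikes. One examines them in chronological order and uses~\eqref{flow} in between. The response is then a measurable function of $(\xi_i,\cN_i)$.

The \emph{network} of size $N$ is defined by requiring that, for $1\leq i\leq N$, the process $X_i^N$ be a response of neuron $i$ to the input
\begin{equation}\label{network}
A_i^N(t)=\frac1N\sum_{j\leq N,\,j\neq i}\int z_i\,\ind{s\leq t,\ u\leq b(X_j^N(s-))}\,\cN_j(\diff u,\diff z,\diff s).
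\end{equation}
A \emph{solution of~\eqref{MV}} with initial distribution $m_0$ is a process $Z$ such that
\begin{equation}\label{closure}
B(t)=w\int_0^t\E\big(b(Z(s))\big)\diff s
\end{equation}
is finite for all $t$, and which is the response to $B$ of a neuron, say neuron $1$. Here $\mathcal{P}$ is $\cN_1$ with the marks $z$ erased.

\subsection*{Balance of Potential}
Let $D^h(t)$ be the number of spikes of $X$ at times $s\leq t$ with $X(s-)>h$, and set
\[
C_T=R+2w\,b(2w)\,T.
\]

\begin{lemma}\label{balance}
If $X$ is a response to $A$ then, for $h\geq0$ and $t\geq 0$,
\begin{equation}\label{bal}
X(t)+hD^h(t)\leq R+A(t).
\end{equation}
For any stopping time $\tau\leq T$,
\begin{equation}\label{mean}
2w\,\E(D(\tau))\leq C_T+\E(A(\tau)).
\end{equation}
The last relation requires~\eqref{response} only on $[0,\tau]$.
\end{lemma}
\begin{proof}
In~\eqref{response}, the first integral is non-negative and the second is at least $hD^h(t)$. This gives~\eqref{bal}, and in particular $2wD^{2w}(\tau)\leq R+A(\tau)$. The spikes not counted by $D^{2w}(\tau)$ are points of $\cN_i$ with $u\leq b(2w)$ and $s\leq T$, so their mean number is at most $b(2w)T$.
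\end{proof}

\section{Finite Networks}\label{sec:finite}

\begin{proposition}\label{finite}
For each $N\geq 1$, the network is uniquely defined for all times, and $\E(A_i^N(T))\leq C_T$ for all $i\leq N$ and $T>0$.
\end{proposition}
\begin{proof}
The firing rates do not increase between spikes. The network is therefore uniquely constructed, one spike after another, up to the time $\tau_n\leq+\infty$ of its $n$th spike. By symmetry, the mean number $d_n\leq n$ of spikes of neuron $i$ in $[0,T\wedge\tau_n]$ does not depend on $i$. The compensation formula~\eqref{comp} of the Appendix gives $\E(A_i^N(T\wedge\tau_n))\leq wd_n$, and then~\eqref{mean} gives $wd_n\leq C_T$. Hence
\[
n\P(\tau_n\leq T)\leq Nd_n\leq NC_T/w,
\]
so that $\tau_n\to+\infty$ almost surely. The bound on $\E(A_i^N(T))$ follows by monotone convergence.
\end{proof}

\section{Analysis of the McKean-Vlasov Process}\label{sec:MV}

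\subsection{Comparison of two responses}
Fix $T>0$ and $K\geq R$, and set $h=K+4w$. Let $X$ and $Y$ be responses of the same neuron to inputs $A$ and $B$, where
\begin{equation}\label{ref}
R+B(T)\leq K.
\end{equation}
By~\eqref{bal}, $Y\leq K$ on $[0,T]$. No such bound is imposed on $A$ or $X$. Define
\[
G(t)=\|A-B\|_t,
\]
and let $M(t)$ be the number of \emph{unshared spikes} up to time $t$, that is, of times $s\leq t$ at which exactly one of $X$ and $Y$ fires. As before, $D^h$ counts the spikes of $X$ from above $h$.

\begin{lemma}[Pathwise Estimates]\label{path}
For $t\leq T$,
\begin{align}
4w\,D^h(t)&\leq G(t),\label{high}\\
\|X-Y\|_t&\leq 2G(t)+KM(t).\label{dist}
\end{align}
\end{lemma}
\begin{proof}
Relations~\eqref{bal} and~\eqref{ref} give
\begin{equation}\label{bal2}
X(s)+(K+4w)D^h(s)\leq K+G(t),\qquad s\leq t.
\end{equation}
If $D^h(t)=0$, then~\eqref{high} is trivial. Otherwise $KD^h(t)\geq K$, and~\eqref{high} follows from~\eqref{bal2} with $s=t$.

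By~\eqref{bal2}, both $X$ and $Y$ stay in $[0,K+G(t)]$ up to time $t$. This proves~\eqref{dist} when $M(t)\geq1$. Suppose that $M(t)=0$. For $s\leq t$, let $\sigma$ be the time of the last spike in $[0,s]$, with $\sigma=0$ if there is none. Then $X(\sigma)=Y(\sigma)$. With $F=A-B$, Relation~\eqref{flow} and an integration by parts give
\[
X(s)-Y(s)=F(s)-e^{\sigma-s}F(\sigma)-\int_\sigma^se^{r-s}F(r)\diff r.
\]
Since $e^{\sigma-s}+\int_\sigma^se^{r-s}\diff r=1$, we obtain $|X(s)-Y(s)|\leq2G(t)$.
\end{proof}

Let $L>0$ be a Lipschitz constant of $b$ on $[0,h]$, and let $\lambda=2hL$. We use the classical weighted norm
\[
|U|_\lambda=\sup_{0\leq t\leq T}e^{-\lambda t}\,\E\big(\|U\|_t\big).
\]
Note that $\lambda$ depends only on $K$, $w$ and $b$.

\begin{proposition}[Contraction]\label{contraction}
If~\eqref{ref} holds and $\E(A(T))<+\infty$, then
\[
w\,|M|_\lambda\leq\frac12\,|A-B|_\lambda.
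\]
\end{proposition}
\begin{proof}
The number $g=|A-B|_\lambda$ is finite by assumption, and $m=|M|_\lambda$ is finite by~\eqref{mean}.

An unshared spike at time $s\leq T$ comes from a Poisson point whose coordinate $u$ lies between $b(X(s-))$ and $b(Y(s-))$. If $X(s-)>h$, then $X$ has the larger rate, so the spike is counted by $D^h$. The remaining unshared spikes occur at rate
\[
\big|b(X(s-))-b(Y(s-))\big|\,\ind{X(s-)\leq h}\leq L\|X-Y\|_s.
\]
By~\eqref{comp} and Lemma~\ref{path}, for $t\leq T$,
\[
\E(M(t))\leq\frac{\E(G(t))}{4w}+L\int_0^t\E\big(2G(s)+KM(s)\big)\diff s.
\]
The integrand is at most $(2g+Km)e^{\lambda s}$. Multiplying by $e^{-\lambda t}$ and taking the supremum, we get
\[
m\leq\frac{g}{4w}+\frac{2g+Km}{2h}.
\]
As $2h=2K+8w$, this reads $(K+8w)\,m\leq(K+8w)\,g/(2w)$.
\end{proof}

\subsection{The fixed point}

\begin{theorem}[Existence and Uniqueness]\label{ThMV}
Under Assumptions~A, Equation~\eqref{MV} has a solution with initial distribution $m_0$, which is unique both pathwise and in law. Its input~\eqref{closure} satisfies $B(T)\leq C_T$ for all $T$.
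\end{theorem}
\begin{proof}
For a continuous deterministic input $B$, with response $Y_B$ and number of spikes $D_B$, define
\[
\Phi(B)(t)=w\,\E(D_B(t))=w\int_0^t\E\big(b(Y_B(s))\big)\diff s.
\]
The solutions of~\eqref{MV} are exactly the responses to the fixed points of $\Phi$.

Fix $T>0$ and $C\geq C_T$, and take $K=R+C$. Let $\cB_C$ be the set of continuous non-decreasing functions on $[0,T]$ with $B(0)=0$ and $B(T)\leq C$. It is complete for $|\cdot|_\lambda$, which is equivalent to the uniform norm on deterministic functions. By~\eqref{mean}, $\Phi$ maps $\cB_C$ into itself. For $A,B\in\cB_C$ we have $|D_A-D_B|\leq M$, so Proposition~\ref{contraction} gives
\[
|\Phi(A)-\Phi(B)|_\lambda\leq w|M|_\lambda\leq\frac12|A-B|_\lambda.
\]
Hence $\Phi$ has exactly one fixed point in $\cB_C$. These sets increase with $C$, and every continuous deterministic input belongs to one of them. There is thus exactly one fixed point on $[0,T]$, and it lies in $\cB_{C_T}$. By uniqueness, the fixed points obtained for different values of $T$ agree.
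\end{proof}

\section{Mean-Field Asymptotics}\label{sec:MF}
From now on $B$ is the input of Theorem~\ref{ThMV}, and $Z_i$ is the response of neuron $i$ to $B$. The processes $Z_i$, $i\geq1$, are independent copies of the solution of~\eqref{MV}. Given $T>0$, we take $K=R+C_T$, so that~\eqref{ref} holds and $\lambda$ does not depend on $N$.

\subsection{Convergence of the sample paths}

\begin{theorem}[Mean-Field Convergence]\label{ThMF}
Under Assumptions~A, for all $i\geq1$ and $T>0$,
\[
\lim_{N\to+\infty}\E\left(\sup_{0\leq t\leq T}\big|X_i^N(t)-Z_i(t)\big|\right)=0.
\]
In particular, $(X_1^N(t))$ converges in distribution, in the Skorohod space, to the unique solution of~\eqref{MV} with initial distribution $m_0$. For each $k$, the process $(X_1^N,\ldots,X_k^N)$ converges in distribution to $k$ independent copies of this solution.
\end{theorem}
\begin{proof}
Permuting the neurons $1,\ldots,N$, together with the corresponding coordinates of the marks, preserves the law of the construction. We may thus take $i=1$. For the same reason, the law of the number $M_j^N(t)$ of unshared spikes of $X_j^N$ and $Z_j$ does not depend on $j\leq N$.

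If the other neurons fired as the $Z_j$ do, neuron $1$ would receive the input
\[
\overline{A}^N=\frac1N\sum_{j=2}^NS_j,\qquad
S_j(t)=\int z_1\,\ind{s\leq t,\ u\leq b(Z_j(s-))}\,\cN_j(\diff u,\diff z,\diff s).
\]
The processes $S_j$ are i.i.d.\ and non-decreasing, and $\E(S_j(t))=B(t)$ by~\eqref{comp} and~\eqref{closure}. The law of large numbers, in the form of Lemma~\ref{LLN} of the Appendix, shows that
\[
\eps_N=\E\big(\|\overline{A}^N-B\|_T\big)
\]
tends to $0$.

The processes $A_1^N$ and $\overline{A}^N$ differ only through unshared spikes, each of which contributes $\pm z_1/N$. By~\eqref{comp},
\[
\E\big(\|A_1^N-\overline{A}^N\|_t\big)\leq\frac wN\sum_{j=2}^N\E\big(M_j^N(t)\big)\leq w\,\E\big(M_1^N(t)\big).
\]
By Proposition~\ref{finite}, $|A_1^N-B|_\lambda$ is finite and Proposition~\ref{contraction} applies to $X_1^N$ and $Z_1$. Therefore
\[
|A_1^N-B|_\lambda\leq w|M_1^N|_\lambda+\eps_N\leq\frac12|A_1^N-B|_\lambda+\eps_N.
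\]
It follows that $|A_1^N-B|_\lambda\leq2\eps_N$ and $w|M_1^N|_\lambda\leq\eps_N$. Relation~\eqref{dist} now gives
\begin{equation}\label{final}
\E\big(\|X_1^N-Z_1\|_T\big)\leq\left(4+\frac Kw\right)e^{\lambda T}\eps_N.
\end{equation}
The statements on distributions follow, since locally uniform convergence implies convergence in the Skorohod topology.
\end{proof}

\subsection{Empirical distribution and rate of convergence}
We end with two consequences. The first is the convergence of the empirical distribution $\Lambda_N(t)=N^{-1}\sum_{i\leq N}\delta_{X_i^N(t)}$, which is an intermediate step in~\cite{RT}.

\begin{proposition}
Under Assumptions~A, for any Lipschitz function $\phi$ and any $T>0$,
\[
\lim_{N\to+\infty}\E\left(\sup_{0\leq t\leq T}\big|\croc{\Lambda_N(t),\phi}-\E\big(\phi(Z_1(t))\big)\big|\right)=0.
\]
Hence $\Lambda_N(t)$ converges weakly to the law of $Z_1(t)$, in probability and uniformly on bounded time intervals.
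\end{proposition}
\begin{proof}
Suppose that $\phi$ is $1$-Lipschitz. By~\eqref{final} and symmetry, each $X_i^N$ can be replaced by $Z_i$. Let $U_i=\xi_i+2B-Z_i$. Equation~\eqref{response} shows that
\[
|Z_i(t)-Z_i(s)|\leq U_i(t)-U_i(s),\qquad s\leq t.
\]
So $\phi(Z_i)$ is the difference of the non-decreasing processes $U_i+\phi(Z_i)$ and $U_i$. Both are bounded on $[0,T]$ and almost surely continuous at any fixed time, so their means are continuous, and Lemma~\ref{LLN} applies to each. The last assertion holds because the weak topology can be metrized with countably many bounded Lipschitz functions.
\end{proof}

\begin{proposition}
Under Assumptions~A, if $\E(V^2)<+\infty$, then
\[
\E\big(\|X_1^N-Z_1\|_T\big)=O\big(N^{-1/2}\big).
\]
\end{proposition}
\begin{proof}
The processes $Q_j(t)=S_j(t)-w\int_0^tb(Z_j(s))\diff s$ are independent centred martingales, with $\E(Q_j(T)^2)\leq\E(V^2)b(K)T$, and
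\[
N\big(\overline{A}^N(t)-B(t)\big)=\sum_{j=2}^NQ_j(t)+w\int_0^t\sum_{j=2}^N\big[b(Z_j(s))-\E(b(Z_j(s)))\big]\diff s-B(t).
\]
Apply Doob's $L^2$ inequality to the first sum. The second sum has variance at most $Nb(K)^2$ for each $s\leq T$. Thus
\[
\sqrt N\,\eps_N\leq2\sqrt{\E(V^2)b(K)T}+w\,b(K)T+C_T,
\]
and~\eqref{final} gives the result.
\end{proof}

\section*{Appendix}

\subsection*{Poisson Processes}
The compensation formula states that, for any non-negative previsible function $H(u,z,s)$,
\begin{equation}\label{comp}
\E\left(\int H(u,z,s)\,\cN_i(\diff u,\diff z,\diff s)\right)=\E\left(\int H(u,z,s)\diff u\,\nu(\diff z)\diff s\right).
\end{equation}
See Jacod and Shiryaev~\cite[Chapter~II, \S1]{JS}. It is the only result of stochastic calculus used for Theorems~\ref{ThMV} and~\ref{ThMF}.

\subsection*{A Law of Large Numbers}
The following lemma is proved by the usual Glivenko-Cantelli argument.

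\begin{lemma}\label{LLN}
Let $S_j$, $j\geq1$, be i.i.d.\ non-decreasing c\`adl\`ag processes on $[0,T]$, such that each $S_1(t)$ is integrable and $f(t)=\E(S_1(t))$ is continuous. If $\overline S_N=N^{-1}\sum_{j=1}^NS_j$, then $\E(\|\overline S_N-f\|_T)$ tends to $0$. The same holds if the term $j=1$ is left out of the sum.
\end{lemma}
\begin{proof}
Given $\delta>0$, choose $0=t_0<\cdots<t_p=T$ with $f(t_k)-f(t_{k-1})\leq\delta$ for all $k$. By monotonicity,
\[
\|\overline S_N-f\|_T\leq\delta+\sum_{k=0}^p\big|\overline S_N(t_k)-f(t_k)\big|.
\]
Each term of the sum tends to $0$ in $L^1$, by the law of large numbers for integrable variables. Leaving out $j=1$ changes the expectation by at most $\E(\|S_1\|_T)/N$.
\end{proof}

\end{document}
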